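# Multiple Treatments and Discrete Instruments without a Curse of Dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how wide the sharp bounds on treatment effects are when an instrument takes $K$ values and selection depends on $n$ unobservables. Since $K$ points in $n$ dimensions leave gaps of size $K^{-1/n}$, one expects the bounds to deteriorate quickly as treatments are added. For randomly drawn instrument values, we show that they do not. In multinomial and sequential choice models with unknown thresholds, an unrestricted density of unobservables and arbitrary bounded outcomes, policy relevant treatment effects are identified to within $(\log K)^{n+2}/K$. Up to logarithms, this is the rate for a binary treatment, and no design improves on it. With treatment-specific instruments, the same rate holds for average margin-specific effects. For a policy that fixes a single vector of treatment shares, the rate is $K^{-1}$, $K^{-1/2}$ or $K^{-1/n}$, up to subpolynomial factors, according to whether the distribution of unobservables is parametric, regular or unrestricted.

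## 1 Introduction

With a binary treatment, a discrete instrument is a good substitute for a continuous one. Selection depends on one unobservable, $K$ propensity scores cut its range into pieces of length about $1/K$, and bounds on policy effects within that range have the same order. With several treatments, selection depends on a vector of unobservables. Nonparametric point identification is then available if instruments move every threshold continuously (Heckman, Urzua and Vytlacil, 2008; Lee and Salanié, 2018; Mountjoy, 2022). But judges, sites and experimental arms come in finite numbers.

Kamat, Norris and Pecenco (2023, KNP hereafter) extend Mogstad, Santos and Torgovitsky (2018) to compute sharp bounds in this case, provided the selection model is identified up to a finite-dimensional parameter. Two questions remain. Can such bounds be narrow without a number of instrument values that is exponential in the dimension? And how much of their content comes from parametrizing selection?

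In this paper, we answer both questions. Let $n$ be the dimension of the unobservables, and let the $K$ instrument values be independent draws from a population, as when a court's judges come from a pool of possible judges. The table gives the width of the sharp identified set, omitting factors $K^{o(1)}$. Outcomes are only required to be bounded.

| Parameter | Maintained, besides the selection rule | Width | Proposition |
|---|---|---|---|
| Policy that changes the distribution of treatment shares | Nothing | $K^{-1}$ | 1 |
| Average margin-specific effect | Treatment-specific instruments, bounded densities | $K^{-1}$ | 2 |
| Single policy | Bounded densities, and known thresholds or a regular parametric family | $K^{-1}$ | 3, 4 |
| Single policy | Regular nonparametric family | $K^{-1/2}$ | 4 |
| Single policy | Nothing | $K^{-1/n}$ | 5 |

Proposition 5 shows that none of these exponents can be improved. The first two rows are the main results. For average effects, neither multidimensional heterogeneity nor the absence of a parametric selection model changes the exponent. In the multinomial model, moreover, a number of instrument values polynomial in $n$ achieves any given accuracy in the first row. The placement of the values matters: a factorial design gives only $K^{-1/n}$, even if the selection model is known.

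To our knowledge, no earlier paper gives such rates. KNP, and Tebaldi, Torgovitsky and Yang (2023) for demand at known prices, characterize identified sets at a fixed support. Costa and Gunsilius (2026) show that bounds from a discretized instrument approximate those from a continuous one. The preprint arXiv:2612.27973 studies the choice of instrument values for a binary treatment.

Our arguments draw on approximation theory and statistics. Distribution functions and functions with bounded mixed derivatives are known to behave almost like functions of one variable (Blei, Gao and Li, 2007; Dũng, Temlyakov and Ullrich, 2018; Fang, Guntuboyina and Sen, 2021). Dai and Prymak (2026) study when random points control the uniform norm of the associated trigonometric polynomials. These results take the coordinates as known. Here the coordinates are latent thresholds, and each candidate model assigns its own to the same instrument values. Our contribution is to show when the one-dimensional behavior survives this, and when it fails.

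Section 2 sets up the model. Section 3 states the identification results, and Section 4 adds sampling error. Section 5 concludes. All proofs are in the Appendix.

## 2 Setup

### 2.1 Observed and Potential Variables

We observe an outcome $Y$, a treatment $D$ in a finite set $\mathcal D$, and an instrument $Z\in\{z_1,\dots,z_K\}$, with $K\ge3$. Covariates are conditioned on. Potential outcomes satisfy $Y(d)\in[0,1]$ and $Y=Y(D)$. Selection depends on an unobservable $V\in\mathbf R^n$ whose distribution $F$ has a Lebesgue density.

**Assumption E (Exogeneity).** $Z$ is independent of $(V,(Y(d))_{d\in\mathcal D})$.

### 2.2 Selection Model

We use the threshold crossing rules of Lee and Salanié (2018). Let $A$ be a known $J\times n$ integer matrix with rows $a_j$, the first $n$ of which form the identity. Let $U=AV$.

**Assumption SM (Selection Model).** Each $z$ has an unknown vector $t(z)\in\mathbf R^n$, and $D=D(t(Z))$, where almost surely
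$$1\{D(t)=d\}=b_d\big((1\{U_j\le a_j\cdot t\})_{j\in S_d}\big).$$
The Boolean functions $b_d$ and index sets $S_d$ are known. For each $d$, the rows $(a_j)_{j\in S_d}$ are linearly independent.

We do not normalize the marginals of $U$ to be uniform.

**Example 1 (Multinomial Choice).** Here $\mathcal D=\{0,\dots,n\}$ and $D(t)=\arg\max_d(t_d-V_d)$, with $t_0=V_0=0$. The rows of $A$ are the pairwise comparisons, and $S_d$ contains the $n$ that involve $d$.

**Example 2 (Sequential or Dynamic Choice).** Treatments $0,\dots,n$ are the leaves of a binary tree. At internal node $j$, the branch taken depends on whether $V_j\le t_j$. Here $A=I$.

**Example 3 (Double Hurdle).** Here $A=I$ and $D(t)=1\{V_1\le t_1,V_2\le t_2\}$.

Some results use the following condition, which any nonsingular normal distribution satisfies for some $C_0$.

**Assumption BD (Bounded Densities).** For each $d$ and nonempty $S\subseteq S_d$, the density of $(U_j)_{j\in S}$ is at most $C_0$.

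### 2.3 Parameters of Interest

Let $m_d(v)=E[Y(d)\mid V=v]$ be the marginal treatment response, and define
$$P_d(t)=F\{D(t)=d\},\qquad E_d(t)=\int_{\{D(t)=d\}}m_d\,dF .$$

When $F$ is unknown, thresholds have no observable scale, so policies are best described by the treatment shares they produce. The next lemma permits this. Write $P=(P_1,\dots,P_n)$, and let $|\cdot|$ be the maximum norm. A share vector is *interior* if all $n+1$ treatments have positive share.

**Lemma 1.** In Examples 1 and 2, every interior share vector equals $P(t)$ for some $t$, and
$$F\{D(t)\ne D(t')\}\le C|P(t)-P(t')|,$$
where $C$ depends only on the rule. In Example 1, the right side can be replaced by $n$ times the total variation distance between the two treatment distributions.

The mean outcome at interior shares $p$,
$$q(p)=\sum_dE_d(t)\quad\text{for any }t\text{ with }P(t)=p,$$
is therefore well defined and Lipschitz. We call $q(p)$ the value of a *single policy*. An example is an expansion of Head Start that holds enrollment in competing preschools fixed (Kline and Walters, 2016). As in Heckman and Vytlacil (2005), a general policy is a distribution $\pi$ of share vectors, with value
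$$\theta(\pi)=\int q\,d\pi .$$
Policy relevant treatment effects are differences between such values, or between one of them and $E[Y]$.

### 2.4 Identified Set

Let $t^k=t(z_k)$ and $p^k=P(t^k)$. As in KNP, the data are the moments
$$\Pr(D=d\mid Z=z_k)=P_d(t^k),\qquad E[Y1\{D=d\}\mid Z=z_k]=E_d(t^k).\tag{1}$$
For binary outcomes, these exhaust the distribution of $(Y,D)$ given $Z$. For other outcomes, further moments can only narrow the bounds.

A *competitor* is any model $(F',m',t'(\cdot))$ that satisfies the maintained assumptions and reproduces (1). Primes denote its objects. The identified set of a parameter is the set of its values across competitors, and its *width* is its diameter.

Probabilities in Section 3 refer to the draw of $z_1,\dots,z_K$. Positive constants $c$ and $C$ may change between lines. They never depend on $K$ or on the competitor.

## 3 Identification

### 3.1 Policy Effects under Nonparametric Selection

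The first result places no restriction on the density of $V$, the thresholds or the population of instrument values.

**Proposition 1.** Consider Example 1 or 2. Let $p^1,\dots,p^K$ be independent draws from any distribution $\nu$ on interior share vectors.

(i) With probability at least $1-1/K$, every competitor satisfies
$$\int|q'-q|\,d\nu\le C\,\frac{(\log K)^{n+2}}{K},$$
where $C$ depends only on the rule.

(ii) In Example 1, the same holds with right side $Cn^{5/2}(\log K)/\sqrt K$, where $C$ is an absolute constant.

Consequently, for all policies with $\pi\le B\nu$ simultaneously, the identified set of $\theta(\pi)$ has width at most $2B$ times the stated bound.

The condition $\pi\le B\nu$ is a support condition: the policy must stay where instrument values could have fallen. The researcher need not know $\nu$, and may choose $\pi$ after seeing the data.

Lipschitz continuity alone would give $K^{-1/n}$. The gain comes from the selection rule. To accuracy $\varepsilon$, any population can be replaced by roughly $1/\varepsilon$ individuals. The function $q$ then depends only on which assignments of these individuals some threshold vector can produce. There are few such combinatorial configurations, and the thresholds themselves never have to be recovered.

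### 3.2 Margin-Specific Effects

A central aim of KNP's application is to separate the effect of a treatment by the alternative it replaces. We study such effects under the exclusion restrictions used by Heckman, Urzua and Vytlacil (2008) and Mountjoy (2022).

**Assumption TS (Treatment-Specific Instruments).** Selection follows Example 1 with $n\ge2$. Instrument values lie in a compact box $\mathcal Z\subset\mathbf R^n$, and $t_j(z)=\gamma_j(z_j)$, where $z_j$ here denotes the $j$th coordinate. Each $\gamma_j$ is unknown and increasing, and it and its inverse are Lipschitz with constant $C_0$.

Let $e_d$ be the $d$th unit vector. Fix $d\ne0$, $i\ne d$ and $\zeta>0$. Draw $\tilde Z$, independently of the individual, from a Lipschitz density $\pi$. We require the support of $\pi$, and its translate by $\zeta e_d$, to lie in the interior of $\mathcal Z$. The average effect for those whom the shift moves from $i$ to $d$ is
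$$\mathrm{LATE}_{id}=E\big[Y(d)-Y(i)\,\big|\,D(t(\tilde Z))=i,\ D(t(\tilde Z+\zeta e_d))=d\big].$$

**Proposition 2.** Maintain Assumptions BD and TS. Suppose the true $\gamma_j$ and $P$ are twice continuously differentiable, with $\partial P_l/\partial t_j<0$ for all $l\in\mathcal D$ other than $j$. Let the instrument values be independent draws from a density bounded away from zero on $\mathcal Z$. With probability at least $1-1/K$, the identified set of $\mathrm{LATE}_{id}$ has width at most $C(\log K)^{n+2}/K$.

The conditions on the true $P$ hold under a probit model, and they are not imposed on competitors. Almost surely, no two instrument values share a coordinate. The data thus contain no comparison that varies one instrument while holding the others fixed.

### 3.3 Single Policies

A single policy requires a uniform bound in place of an average one. Write
$$R_K=\exp\big(C\sqrt{\log K\,\log\log K}\big)=K^{o(1)} .$$
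We begin with thresholds that are known, as with prices, or point identified, as in the inner step of KNP.

**Proposition 3.** Maintain Assumptions SM and BD, and let $t^1,\dots,t^K$ be known. Suppose they are independent draws from a density bounded away from zero on a compact box $\mathcal T$. Let $\mathcal T_0$ be a compact subset of its interior, or $\mathcal T_0=\mathcal T$ if $A=I$. For large $K$, with probability at least $1-1/K$, every competitor satisfies
$$\max_d\sup_{t\in\mathcal T_0}\big(|P'_d(t)-P_d(t)|+|E'_d(t)-E_d(t)|\big)\le R_K/K .$$

For example, let $A=I$ and normalize $V$ to lie in $\mathcal T=[0,1]^n$. In Examples 2 and 3, each treatment is assigned to everyone at some corner of the cube. All average treatment effects are then identified to within $K^{-1+o(1)}$, although the nearest instrument value is typically $K^{-1/n}$ from the corner.

Now let thresholds be unknown, in Example 1 or 2. Fix an open set $\mathcal P$ of interior share vectors, and write $P^F$ for the share map under $F$.

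**Definition R (Regular Family).** A family $\mathbf F$ is *regular* if its members satisfy Assumption BD and the following holds for a fixed compact set $\bar{\mathcal T}$. For $F\in\mathbf F$ and $p\in\mathcal P$, the equation $P^F(t)=p$ has a unique solution $\tau_F(p)$. This solution lies in $\bar{\mathcal T}$ and is Lipschitz in $p$ with constant $C_0$.

Let $H_{\mathbf F}(\delta)$ be the logarithm of the smallest number of members of $\mathbf F$ whose share maps approximate all the others to within $\delta$ on $\bar{\mathcal T}$.

**Proposition 4.** Maintain that $F$ belongs to a regular family $\mathbf F$. Suppose the true $q$ is $J$ times continuously differentiable on $\mathcal P$. Let $p^1,\dots,p^K$ be independent draws from a density bounded away from zero on $\mathcal P$, and let $\mathcal P_0\subset\mathcal P$ be compact. For large $K$ and each $\delta\in(0,1)$, with probability at least $1-1/K$, every competitor satisfies
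$$\sup_{p\in\mathcal P_0}|q'(p)-q(p)|\le R_K\Big(\delta+\frac{1+H_{\mathbf F}(\delta)}{K}\Big).\tag{2}$$
In particular, the width is at most $K^{-1/2+o(1)}$ for every regular family. It is at most $K^{-1+o(1)}$ if the share maps are Lipschitz in a bounded finite-dimensional parameter.

Competitors' response functions need not be smooth or even continuous. Only the complexity of the selection model enters (2).

### 3.4 Lower Bounds

The rates above cannot be improved, even in a probit model without selection on outcomes.

**Proposition 5.** Consider Example 1 with $n\ge2$. Let the true $F$ be nonsingular normal, and let outcomes be binary with $m_d\equiv1/2$. Let all $t^k$ lie in a compact box $\mathcal T$, and let $\nu$ be the distribution of $P(t)$ for $t$ uniform on $\mathcal T$.

(i) Suppose $t^1_1,\dots,t^K_1$ take $L$ distinct values. Then some competitor with the true $F$ and the true thresholds has $\int(q'-q)\,d\nu\ge c/L$. If $t(z)=z$ and $\mathcal Z=\mathcal T$, the identified set of $\mathrm{LATE}_{01}$ also has width at least $c/L$.

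(ii) Let the $t^k$ be independent and uniform on $\mathcal T$, and fix $p^*\in\mathcal P=P(\operatorname{int}\mathcal T)$. There is a regular family, not depending on $K$, under which the identified set of $q(p^*)$ has width at least $cK^{-1/2}(\log K)^{-2}$ with probability tending to one.

(iii) If the density of $V$ is unrestricted, then for every design and every $p^*\in P(\mathcal T)$, the identified set of $q(p^*)$ has width at least $c\min_k|p^k-p^*|$.

In part (i), every design has $L\le K$, and a balanced factorial design has $L=K^{1/n}$. In part (iii), Lemma 1 gives a matching upper bound. The distance to the nearest instrument value is of order $K^{-1/n}$ in a random design, and at least of that order for some $p^*$ in any design.

Part (iii) is consistent with Proposition 1. For each single policy, some competitor is wrong by $K^{-1/n}$, but no competitor is that wrong about many policies at once.

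## 4 Statistical Inference

In the setting of Proposition 1, suppose we have $N/K$ independent observations at each instrument value. For $\alpha\in(0,1)$, let
$$a_N=\sqrt{\frac{K\log(4(n+1)K/\alpha)}{2N}} .$$
Let $\mathrm{CI}(\pi)$ be the smallest closed interval containing $\theta(\pi)$ for every model whose moments (1) are all within $a_N$ of their sample analogs.

**Proposition 6.** Given the instrument values, with probability at least $1-\alpha$, $\mathrm{CI}(\pi)$ covers $\theta(\pi)$ for all $\pi$. With probability at least $1-\alpha-1/K$, for all $B$ and all $\pi\le B\nu$, its length is at most
$$CB\big(a_N+(\log K)^{n+2}/K\big).$$

With $K$ of order $N^{1/3}$, these intervals have length $N^{-1/3}$ up to logarithms, for any number of treatments.

## 5 Conclusion

Scattered instrument values identify average effects of many treatments at almost the rate available for a binary treatment, without a parametric selection model. Parametrizing selection changes the exponent for single policies, from $1/n$ to $1$. An experimenter who wants to evaluate policies not run in the experiment should use many distinct subsidy levels, not a factorial grid.

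These results concern rates. Apart from Proposition 1(ii), the constants may grow quickly with $n$, and we do not claim that the subpolynomial factors are optimal. The results do not tighten bounds from a binary offer such as that in the Head Start Impact Study. Nor do they supply a fast algorithm when thresholds are unknown.

## Appendix: Proofs

For a continuous function $\varphi$ on $\mathbf R^J$, let
$$\|\varphi\|_{\rm mix}=\max_{S\subseteq\{1,\dots,J\}}\Big\|\Big(\prod_{j\in S}\partial_j\Big)\varphi\Big\|_\infty ,$$
with distributional derivatives and with $S=\emptyset$ included. By mollification and the chain rule, bounds on this norm are preserved, up to constants, under products and under composition with a function that has bounded continuous derivatives through order $J$.

Define $\bar E_d(g)=E[m_d(V)\,b_d((1\{U_j\le g_j\})_{j\in S_d})]$ on $\mathbf R^J$, and define $\bar P_d$ in the same way with $m_d=1$. Thus $E_d(t)=\bar E_d(At)$ and $P_d(t)=\bar P_d(At)$. Under Assumption BD,
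$$\|\bar E_d\|_{\rm mix}\le2^J\max(C_0,1),\qquad\|\bar P_d\|_{\rm mix}\le2^J\max(C_0,1).\tag{3}$$
Indeed, a mixed difference with steps $(h_j)_{j\in S}$ is zero unless $S\subseteq S_d$. In that case its integrand is at most $2^{|S|}$ in absolute value, and vanishes unless each $U_j$, $j\in S$, lies in an interval of length $|h_j|$. In particular, $P_d$ and $E_d$ are uniformly Lipschitz.

### A.1 Proof of Lemma 1

In Example 1, consider the convex function
$$W(t)=E\big[\max_d(t_d-V_d)-\max_d(-V_d)\big].$$
It has gradient $P$ and recession function $\max_dt_d$. For interior $p$, the latter exceeds $p\cdot t$ whenever $t\ne0$. So $W(t)-p\cdot t$ attains a minimum, at which $P(t)=p$. This surjectivity is known (Norets and Takahashi, 2013).

Next, order the treatments by $t'_d-t_d$. Almost every individual who switches moves upward, and so crosses one of the $n$ cuts in this order. The mass crossing a cut equals the change in the total share above it, which is at most the total variation distance.

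In Example 2, choose thresholds from the root downward to split the mass at each node in the required proportion. For the inequality, let $G$ and $G'$ be the groups reaching a node under $t$ and $t'$. Let $H$ and $H'$ be the half-spaces leading to a given child. Since these are nested,
$$F\big((G\cap H)\triangle(G'\cap H')\big)\le2F(G\triangle G')+|F(G\cap H)-F(G'\cap H')| .$$
The last term is bounded by a sum of differences in shares. Induction down the tree completes the proof. ∎

### A.2 Two Covering Lemmas

The *entropy* $H(\varepsilon)$ of a class of functions is the logarithm of the smallest size of an $\varepsilon$-net in the uniform norm.

**Lemma 2.** Let $0<\varepsilon\le1$.

(i) In Examples 1 and 2, the class of all functions $q$ has $H(\varepsilon)\le C\varepsilon^{-1}\log^{n+1}(2/\varepsilon)$.

(ii) In Example 1, if $n\le K$ and $\varepsilon\ge1/K$, then $H(\varepsilon)\le Cn^5\varepsilon^{-2}\log^2K$ with $C$ absolute.

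(iii) The bound in (i) also holds for the functions $P_d$ and $E_d$ of all models satisfying Assumption BD, restricted to a fixed bounded set.

*Proof.* (i) Theorem 1 of Aistleitner, Bilyk and Nikolov (2018) states the following. For any probability measure on $[0,1]^s$ and any $M\ge2$, some $M$ points have an empirical measure within $C_s(\log M)^{s-1/2}/M$ of it on every box anchored at the origin.

An increasing change of each coordinate gives the same statement for lower orthants in $\mathbf R^s$. Points on the boundary of the cube form a fraction of the order of the error, and can be moved inside.

For each $d$, apply this to the distribution of $(U_j)_{j\in S_d}$ under $F$, and under the normalized measure $m_d\,dF$ if it is nonzero. Take $M=\lceil C\varepsilon^{-1}\log^n(2/\varepsilon)\rceil$, and list all the resulting points as $u^i$. Each $b_d$ is a fixed linear combination of orthant indicators. Hence $P_d(t)$ and $E_d(t)$ are determined to within $C\varepsilon$ by the masses $\int m_d\,dF$ and the array
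$$\big(1\{u^i_j\le a_j\cdot t\}\big)_{i,j}.\tag{4}$$
Define the *signature* of a model to be these masses, rounded to multiples of $\varepsilon$, together with the set of arrays (4) attained as $t$ ranges over $\mathbf R^n$.

Suppose two models have the same signature, and let $p=P(t)$. Choose $t'$ that produces the same array in the second model. Then
$$|P'(t')-p|\le C\varepsilon,\qquad\Big|\sum_dE'_d(t')-q(p)\Big|\le C\varepsilon .$$
Lemma 1, applied to the second model, gives $|q'(p)-q(p)|\le C\varepsilon$.

It remains to count signatures. An array is attained exactly when a finite system of weak and strict linear inequalities in $t$ is feasible. By Helly's theorem, it suffices to check subsystems of at most $n+1$ inequalities. The coefficients of $t$ are fixed. So, by Fourier–Motzkin elimination, feasibility of each subsystem depends on the signs of a bounded number of fixed linear forms in the $u^i_j$.

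The set of attained arrays therefore depends only on the signs of $CM^{n+1}$ linear forms in $CM$ variables. In general, $r$ affine forms in $s$ variables have at most $(2r+1)^s$ sign vectors. There are thus at most $\exp(CM\log M)$ signatures. Choose one model for each, and rescale $\varepsilon$.

(ii) We may take outcomes to be binary with conditional means $m_d$. Consider the events $\{D(t)\in S\}$, $S\subseteq\mathcal D$, and $\{Y(D(t))=1\}$. By the sign count above, they have at most $\mathsf S=2^{n+2}(2n^2M+1)^n$ traces on any $M$ individuals.

For $M$ independent individuals, the expected uniform error of the empirical frequencies is at most $2\sqrt{\log(2\mathsf S)/M}$ (Devroye and Lugosi, 2001, Theorem 3.1). Hence some $M=\lceil Cn^3\varepsilon^{-2}\log K\rceil$ individuals reproduce the probabilities of all these events to within $\varepsilon/(4n)$.

Let the signature be their potential outcomes and the set of attained arrays. As in (i), and by the last part of Lemma 1, equal signatures imply $|q-q'|\le\varepsilon$.

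The inequalities now constrain differences $t_d-t_{d'}$. Such a system is feasible or not according to the signs of its sums around simple cycles of treatments. These sums are at most $(n+1)((n+1)M)^{n+1}$ linear forms in $nM$ variables. The logarithm of the number of signatures is thus at most $Cn^2M\log K$.

(iii) By (3), it suffices to approximate at the points of $\varepsilon\mathbf Z^n$ in a bounded set. There each $a_j\cdot t$ takes at most $C/\varepsilon$ values. Use the points from (i), and record the rounded masses and the position of each $u^i_j$ among these values. This gives at most $(C/\varepsilon)^{CM}$ signatures. ∎

The next lemma is a standard interpolation argument; see Anthony, Bartlett, Ishai and Shawe-Taylor (1996).

**Lemma 3.** Let $\mathcal G$ be a class of functions into $[-1,1]$ with entropy $H$, and let $x_1,\dots,x_K$ be independent draws from $\nu$. Fix $\varepsilon_0\in[1/K,1]$. With probability at least $1-1/K$, every $\Delta\in\mathcal G$ satisfies
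$$\int|\Delta|\,d\nu\le C\Big(\max_k|\Delta(x_k)|+\varepsilon_0+\sum_{\varepsilon}\varepsilon\,\frac{H(\varepsilon)+\log K}{K}\Big).$$
The sum runs over the powers of two in $[\varepsilon_0,1]$, and $C$ is absolute.

*Proof.* For each such $\varepsilon$, take a smallest $\varepsilon$-net and put $h_\varepsilon=(H(\varepsilon)+2\log K)/K$. A set of measure above $h_\varepsilon$ misses the sample with probability at most $e^{-H(\varepsilon)}K^{-2}$. So, with probability at least $1-1/K$, the following holds for every $\varepsilon$ and every net element $\Delta^\circ$: the set $\{|\Delta^\circ|>2\varepsilon\}$ either contains a sample point or has measure at most $h_\varepsilon$.

Suppose $\varepsilon\ge\max_k|\Delta(x_k)|$. The net element near $\Delta$ is then at most $2\varepsilon$ in absolute value on the sample. Hence $\nu\{|\Delta|>3\varepsilon\}\le h_\varepsilon$. Sum over these $\varepsilon$. ∎

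### A.3 Proof of Proposition 1

Apply Lemma 3 to the functions $q'-q$, with $q'$ ranging over all models. For a competitor, this function vanishes at every $p^k$.

For (i), use Lemma 2(i) and $\varepsilon_0=1/K$. The sum has $O(\log K)$ terms, each at most $C(\log K)^{n+1}/K$.

For (ii), use Lemma 2(ii) and $\varepsilon_0=n^{5/2}(\log K)/\sqrt K$. The claim is trivial if $\varepsilon_0>1$. Otherwise $n\le K$, and the sum is at most $Cn^5\log^2K/(K\varepsilon_0)=C\varepsilon_0$. ∎

### A.4 Proof of Proposition 2

Index instrument values by their true thresholds $t=\gamma(z)$, which range over the box $\mathcal T=\gamma(\mathcal Z)$. A competitor's thresholds are then $\xi(t)=(\xi_j(t_j))_j$, where the $\xi_j$ are increasing and uniformly bi-Lipschitz. Dots denote derivatives in one variable. Let $\varepsilon=(\log K)^{n+2}/K$.

*Step 1: reduced forms.* By translating $V'$, we may assume that $\xi$ takes values in a fixed bounded set. Such maps $\xi$ have entropy at most $C/\delta$ at scale $\delta$. By (3) and Lemma 2(iii), the functions $P'_l\circ\xi$ and $E'_l\circ\xi$ satisfy the entropy bound of Lemma 2(i). So, by Lemma 3, with probability at least $1-1/K$ every competitor satisfies
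$$\int_{\mathcal T}\max_l\max\big(|P'_l\circ\xi-P_l|,\ |E'_l\circ\xi-E_l|\big)\,dt\le C\varepsilon.\tag{5}$$

*Step 2: thresholds.* We use a quantitative form of the symmetry argument of Allen and Rehbeck (2019). With $W'$ as in Section A.1, the Lipschitz function $W'\circ\xi$ has partial derivatives $(P'_j\circ\xi)\dot\xi_j$. Its distributional cross derivatives agree. Thus, for $j\ne l$ and $\psi\in C^1_c(\operatorname{int}\mathcal T)$,
$$\int\big[(P'_j\circ\xi)\,\dot\xi_j\,\partial_l\psi-(P'_l\circ\xi)\,\dot\xi_l\,\partial_j\psi\big]dt=0 .$$

Use (5) to replace $P'\circ\xi$ by $P$, and integrate by parts. Since $\dot\xi_j$ does not depend on $t_l$ and $\partial_lP_j=\partial_jP_l$,
$$\Big|\int\psi\,\partial_lP_j\,(\dot\xi_j-\dot\xi_l)\,dt\Big|\le C\varepsilon\|\psi\|_{C^1}.$$
The factor $\partial_lP_j$ is $C^1$ and bounded away from zero, so we may absorb it into $\psi$.

Fix smooth probability densities $\rho_l$ supported inside the sides of $\mathcal T$, and put $c_l=\int\rho_l\dot\xi_l$. Test functions $\chi(t_j)\prod_{l\ne j}\rho_l(t_l)$ give
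$$\Big|\int\chi\,(\dot\xi_j-c_l)\Big|\le C\varepsilon\|\dot\chi\|_\infty\qquad(l\ne j).$$
Taking $\chi=\rho_j$ shows that all the $c_l$ are within $C\varepsilon$ of $c_1$. Hence $r_j(s)=\xi_j(s)-c_1s$ satisfies $|\int\dot\chi\,r_j|\le C\varepsilon\|\dot\chi\|_\infty$.

Now take $\dot\chi=h-\rho_j\int h$, for an arbitrary continuous, compactly supported $h$. This shows that $r_j$ is within $C\varepsilon$ of the constant $\int\rho_jr_j$ in $L^1$.

Subtract these constants from the competitor's unobservables and thresholds, and divide both by $c_1$. This changes no treatment effect and preserves (5). It preserves Assumption BD up to a constant, since $c\le c_1\le C$. We now have $\int_{\mathcal T}|\xi(t)-t|\,dt\le C\varepsilon$. By (3) and (5),
$$\|P'_l-P_l\|_{L^1(\mathcal T)}+\|E'_l-E_l\|_{L^1(\mathcal T)}\le C\varepsilon\qquad(l\in\mathcal D).\tag{6}$$

The vectors $\gamma(\tilde Z)$ and $\gamma(\tilde Z+\zeta e_d)$ have bounded densities. So, by Assumption BD, replacing $\xi$ by the identity changes the numerator and denominator of the competitor's $\mathrm{LATE}_{id}$ by at most $C\varepsilon$.

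*Step 3: the parameter.* Define $\omega$ by
$$\omega(\gamma(z))=\frac{\int_0^\zeta\pi(z-se_d)\,ds}{\prod_{j\ne d}\dot\gamma_j(z_j)} .$$
It is Lipschitz, with compact support in $\operatorname{int}\mathcal T$. Put $e_0=-(1,\dots,1)$, and let $\partial_0$ be the derivative along $e_0$.

Fix an individual with $V=v$, and let $\mathcal R_l=\{t:D(t)=l\}$. She switches from $i$ to $d$ exactly when the segment from $\gamma(\tilde Z)$ to $\gamma(\tilde Z+\zeta e_d)$ crosses the common facet of $\mathcal R_i$ and $\mathcal R_d$, up to null sets. The probability of this is the integral of $\omega$ over that facet with respect to $\prod_{j\ne d}dt_j$.

The vector $e_i$ is tangent to all other facets of $\mathcal R_d$, and $e_d$ is tangent to all other facets of $\mathcal R_i$. Also $\partial_i(t_i-t_d)=\partial_d(t_d-t_i)=1$. By the divergence theorem, the switching probability equals both $\int_{\mathcal R_d}\partial_i\omega$ and $\int_{\mathcal R_i}\partial_d\omega$. Integrating over $v$ gives
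$$\mathrm{LATE}_{id}=\frac{\int E_d\,\partial_i\omega\,dt-\int E_i\,\partial_d\omega\,dt}{\int P_i\,\partial_d\omega\,dt}.$$

The same formula holds for the competitor once $\xi$ is replaced by the identity. The true denominator is $-\int\omega\,\partial_dP_i>0$. The result follows from (6). ∎

### A.5 Recovering a Value from Scattered Points

For $A=I$, the next two lemmas belong to the theory of hyperbolic cross approximation (Dũng, Temlyakov and Ullrich, 2018; compare Dai and Prymak, 2026), and we claim no novelty for that case. Multinomial choice requires general $A$. Let $\mathbf T=\mathbf R/\mathbf Z$.

**Lemma 4.** For each integer $L\ge2$, there is a real, even trigonometric polynomial $\kappa$ on $\mathbf T^n$ with
$$\|\kappa\|_1\le L^C,\qquad\|\kappa\|_2^2\le2^LL^C .$$
Moreover, for every $\varphi$ on $\mathbf T^J$, the function $f(x)=\varphi(Ax)$ satisfies
$$\|f-\kappa*f\|_\infty\le2^{-L}L^C\|\varphi\|_{\rm mix}.$$

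*Proof.* Let $\psi_0$ be smooth, even and nonincreasing on $[0,\infty)$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. For $l\ge1$, let $\psi_l(s)=\psi_0(2^{-l}s)-\psi_0(2^{1-l}s)$. These functions form a nonnegative partition of unity. Each is the Fourier transform of a kernel with $L^1$ norm at most $C$. For $l\ge1$, that kernel has an antiderivative with $L^1$ norm at most $C2^{-l}$.

For $l\in\mathbf N_0^J$, let $\varphi_l$ result from applying the multiplier $\prod_j\psi_{l_j}$ to $\varphi$. Integration by parts gives $\|\varphi_l\|_\infty\le C2^{-\sum_jl_j}\|\varphi\|_{\rm mix}$.

Call $l$ *low* if $\sum_jl_j\le L$. The sum $f_L(x)$ of $\varphi_l(Ax)$ over low $l$ is within $2^{-L}L^C\|\varphi\|_{\rm mix}$ of $f$. Its frequencies lie in the zonotopes
$$\mathcal K_l=\Big\{\sum_jy_ja_j:\ |y_j|\le2^{l_j+1}\Big\},\qquad l\text{ low}.$$
Rounding the $y_j$ shows that $4\mathcal K_l$ contains at most $C2^L$ integer points.

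Each facet normal of $\mathcal K_l$ is orthogonal to $n-1$ independent rows of $A$. So there is a fixed finite list of vectors $o_r$, with unit $\ell^1$ norm, such that
$$\mathcal K_l=\{y:|o_r\cdot y|\le h_{lr}\text{ for all }r\},$$
where $h_{lr}$ is the support function of $\mathcal K_l$ at $o_r$. We have $2\le h_{lr}\le C2^L$.

The functions $\mu_s(y)=\prod_r\psi_{s_r}(o_r\cdot y)$ form another partition of unity. Each is the Fourier transform of a convolution of measures on lines, with total variation at most $C$.

Call $s$ *active* if $\mu_s$ is nonzero somewhere on $\mathcal K_l$ for some low $l$. In that case $2^{s_r+1}\le4h_{lr}$ for all $r$. Hence $\mu_s$ is supported in $4\mathcal K_l$, and at most $L^C$ indices are active.

Let $\kappa$ have Fourier coefficients $\sum_{s\text{ active}}\mu_s$. Periodizing the measures gives $\|\kappa\|_1\le L^C$. The coefficients lie in $[0,1]$ and at most $2^LL^C$ of them are nonzero, which bounds $\|\kappa\|_2^2$. They equal one on each low $\mathcal K_l$, so $\kappa*f_L=f_L$. Therefore
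$$\|f-\kappa*f\|_\infty\le(1+\|\kappa\|_1)\|f-f_L\|_\infty .\qquad∎$$

**Lemma 5.** Fix $c_0,\rho>0$. For a suitable constant in $R=R_K$, all large $K$ and all $M\in[1,K]$, the following holds. Let $t^*\in\mathbf R^n$, and let $\nu$ dominate $c_0$ times Lebesgue measure on $Q=t^*+[-\rho,\rho]^n$. With probability at least $1/2$, a sample $(t^k)$ of at least $MR$ independent draws from $\nu$ admits weights $w_k$, zero when $t^k\notin Q$, such that
$$\sum_k|w_k|\le R,\qquad\Big|\varphi(At^*)-\sum_kw_k\varphi(At^k)\Big|\le\frac RM\|\varphi\|_{\rm mix}\quad\text{for all }\varphi\text{ on }\mathbf R^J.\tag{7}$$
If $A=I$, then $Q$ may instead be a fixed box and $t^*$ any point in it.

*Proof.* We first pass to the torus. Write $t=t^*+2\rho x$ with $x\in[-\frac12,\frac12]^n$. Multiply $y\mapsto\varphi(At^*+2\rho y)$ by a smooth cutoff $\chi$ with $0\le\chi\le\chi(0)=1$ and small support, and periodize over $\mathbf Z^J$. Since the first $n$ rows of $A$ form the identity, only the untranslated term is nonzero at $y=Ax$. So $f(x)=\chi(Ax)\varphi(At)$ is covered by Lemma 4, and $f(0)=\varphi(At^*)$. The cutoff is absorbed into the weights.

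In the box case, extend $\varphi$ periodically by reflection, and lift each sample point in the box to a uniformly chosen preimage. Then translate a preimage of $t^*$ to zero.

In either case, normalize $\|\varphi\|_{\rm mix}=1$. There is a function $0\le\lambda\le C$, zero for draws outside $Q$, such that a draw $X$ satisfies $E[\lambda(X)h(X)]=\int_{\mathbf T^n}h$ for bounded $h$.

Take $\kappa$ from Lemma 4 with $L=\lceil\log_2M\rceil+2$, and put
$$\Lambda=\max(1,\|\kappa\|_1),\qquad\Gamma=\|\kappa\|_2^2,\qquad s=\sqrt{\log K\log\log K}.$$
Use $T=\lceil4(\log K)/s\rceil$ independent batches of size $N_0=\lceil\|\lambda\|_\infty\Gamma e^s\rceil$. This requires at most $Me^{Cs}$ draws.

We correct the sampling error repeatedly, as in the golfing scheme of Gross (2011). Start from $r_0=\kappa$, and define
$$\sigma_i=\frac1{N_0}\sum_{k\in\text{batch }i}\lambda(X_k)r_{i-1}(X_k)\,\delta_{X_k},\qquad\eta_i=r_{i-1}\,dx-\sigma_i,\qquad r_i=\kappa*\eta_i .$$
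Since $\kappa$ is even,
$$\int fr_{i-1}=\int f\,d\sigma_i+\int fr_i+\int(f-\kappa*f)\,d\eta_i .$$
Summing over $i$, with $\|\cdot\|$ the total variation norm,
$$\Big|f(0)-\sum_i\int f\,d\sigma_i\Big|\le\|f-\kappa*f\|_\infty\Big(1+\sum_i\|\eta_i\|\Big)+\|r_T\|_1.\tag{8}$$

Given the earlier batches, $E\|\sigma_i\|\le\|r_{i-1}\|_1$ and $E\|\eta_i\|\le2\|r_{i-1}\|_1$. Also $\|r_i\|_1\le\Lambda\|\eta_i\|$. Since $\Lambda\le(\log K)^C$,
$$E\sum_i\big(\|\sigma_i\|+\|\eta_i\|\big)\le3T(2\Lambda)^T\le e^{Cs}.$$

Given the earlier batches, $r_i(y)$ is a centered average of independent terms. Integrating its variance over $y$ gives
$$E\|r_i\|_2^2\le\frac{\|\lambda\|_\infty\Gamma}{N_0}E\|r_{i-1}\|_2^2\le e^{-s}E\|r_{i-1}\|_2^2 .$$
Thus $E\|r_T\|_1\le(\Gamma K^{-4})^{1/2}\le1/K$ for large $K$.

None of these random quantities depends on $f$. Markov's inequality, (8) and Lemma 4 now give (7). ∎

### A.6 Proof of Proposition 3

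Take a $1/K$-net of $\mathcal T_0$ with at most $CK^n$ points. Split the sample into $G=\lceil(n+2)\log_2K\rceil$ groups, and apply Lemma 5 with $M=\lfloor K/G\rfloor/R$. At a given net point, all groups fail with probability at most $2^{-G}$. So, with probability at least $1-1/K$, every net point has weights satisfying (7).

For a competitor, $\bar E'_d-\bar E_d$ and $\bar P'_d-\bar P_d$ vanish at every $At^k$, and have bounded mixed norm by (3). By (7), they are at most $CR^2(\log K)/K$ on the net. Lipschitz continuity extends the bound to $\mathcal T_0$. Enlarging the constant in $R_K$ completes the proof. ∎

### A.7 Proof of Proposition 4

Choose $r>0$ such that the closed $3r$-neighborhood of $\mathcal P_0$ lies in $\mathcal P$. Let $\tilde q$ be a compactly supported $C^J$ function equal to $q$ on the $2r$-neighborhood. By (3), there is $\rho>0$ such that $|t-t'|\le\rho$ implies $|P^F(t)-P^F(t')|\le r$ throughout $\mathbf F$. We may assume $\delta\le r$, since otherwise (2) is trivial for large $K$.

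*Weights.* Take a smallest $\delta$-net of $\mathbf F$ and a $1/K$-net of $\mathcal P_0$. Fix elements $F^\circ$ and $p^*$ of these nets. Write $\tau=\tau_{F^\circ}$ and $Q=\tau(p^*)+[-\rho,\rho]^n$.

The map $P^{F^\circ}$ sends $Q$ into the $r$-ball around $p^*$, and its inverse $\tau$ is Lipschitz. So the law of $\tau(p^k)$ dominates a fixed multiple of Lebesgue measure on $Q$. Here draws outside $\mathcal P$ are sent to any point outside $Q$.

Split the sample into
$$G=\Big\lceil\frac{H_{\mathbf F}(\delta)+(n+2)\log K}{\log2}\Big\rceil$$
groups, and put $M=\lfloor K/G\rfloor/R$. If $M<1$, then (2) is trivial. Otherwise, by Lemma 5 and a union bound, with probability at least $1-1/K$ every pair $(F^\circ,p^*)$ has weights satisfying (7), with $t^*=\tau(p^*)$ and $t^k=\tau(p^k)$.

*Competitors.* Take a competitor and the net element $F^\circ$ near $F'$. Let $p$ be within $r$ of $p^*$. Then $P'(\tau(p))$ is within $\delta$ of $p$, so it lies in $\mathcal P$. By regularity,
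$$|\tau(p)-\tau_{F'}(p)|\le C_0\delta .$$

Define
$$\varphi(g)=\sum_d\bar E'_d(g)-\tilde q\big(\bar P'_1(g),\dots,\bar P'_n(g)\big).$$
Then $\|\varphi\|_{\rm mix}\le C$ and $\varphi(A\tau_{F'}(p))=q'(p)-q(p)$. Hence $\varphi(A\tau(p))$ is within $C\delta$ of $q'(p)-q(p)$.

At sample points with nonzero weight, this gives $|\varphi(A\tau(p^k))|\le C\delta$. By (7),
$$|q'(p^*)-q(p^*)|\le C(R\delta+R/M).$$
Lemma 1 extends the bound to $\mathcal P_0$. Enlarging the constant in $R_K$ gives (2).

For a general regular family, use Lemma 2(iii) and $\delta=K^{-1/2}$. For a parametric family, $H_{\mathbf F}(\delta)\le C\log(2/\delta)$, and we take $\delta=1/K$. ∎

### A.8 Proof of Proposition 5

Let $\mathcal T^+$ be the closed unit neighborhood of $\mathcal T$. Let $I$ be a unit interval lying above all coordinates of points in $\mathcal T^+$. Recall that $D(t)=0$ when $V_j>t_j$ for all $j$.

Parts (i) and (ii) use one perturbation. Take a model with $m_d\equiv1/2$ whose density $f$ is bounded below on compact sets. Let $u$ be 1-Lipschitz and supported in the first side of $\mathcal T^+$. Replace $m_0$ by
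$$\frac12-c\,\frac{\dot u(v_1)\,1\{v_j\in I\text{ for all }j\ge2\}}{f(v)},\tag{9}$$
which lies in $[0,1]$ for small $c$. For $t\in\mathcal T^+$, this adds $c\,u(t_1)$ to $E_0(t)$ and changes no other moment.

**(i)** On the first side of $\mathcal T$, let $u$ be the distance to the nearest endpoint or value $t^k_1$. Set $u=0$ elsewhere. The moments (1) are unchanged, and $\int u\ge c/L$. This proves the first claim.

For the second, let $\bar\omega(t_1)$ be the integral of $\omega$ from Section A.4 over the other coordinates. The numerator of $\mathrm{LATE}_{01}$ changes by $-c\int u\,d\bar\omega$. The derivative of $\bar\omega$ is continuous and not identically zero. Use the same construction on an interval where it has one sign and is bounded away from zero.

**(ii)** We bend the surface $\{t_1=t_1^*\}$ in share space so that it avoids all instrument values, and then apply (9) in the gap.

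Let $\tau=P^{-1}$ and $t^*=\tau(p^*)$. The Jacobian of $P$ is symmetric, with negative off-diagonal entries and positive row sums. It is thus positive definite, and its inverse has positive entries. So $P$ is strongly monotone on $\mathcal T^+$, and $\partial\tau_1/\partial p_2\ge c$ on $P(\mathcal T^+)$.

Put $\eta=K^{-1/2}/\log K$. For large $K$, $p\in P(\mathcal T)$ and $h\in[0,\eta]$, we have $|\tau(p-he_2)-\tau(p)|\le C_1\eta$.

*The family.* Let $a:\mathbf R\to[0,\eta]$ be supported in the second side of $\mathcal T^+$, with a small fixed Lipschitz constant $c_1$. Define the density
$$f'(v)=f(v)+\dot a(v_2)\,1\{v_j\in I\text{ for all }j\ne2\}.$$
For small $c_1$, we have $f/2\le f'\le2f$. On $\mathcal T^+$, its share map is $P'(t)=P(t)+a(t_2)e_2$, which is uniformly strongly monotone.

For $p\in P(\mathcal T)$, the intermediate value theorem gives $h\in[0,\eta]$ with $h=a(\tau_2(p-he_2))$. Then $\tau(p-he_2)$ solves $P'(t)=p$. The solution is unique in $\mathbf R^n$, by Lemma 1 and positivity of $f'$. All these densities therefore belong to one regular family.

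*The design.* Call $k$ *near* if $|t^k_1-t^*_1|\le(C_1+1)\eta$. Put $w=2(C_1+1/c_1)\eta$. Sort the near points by $t_2^k$, and split them into clusters wherever a gap exceeds $w$. Let $\ell=\lceil\log K\rceil$.

Two events have probability tending to zero:

- Some near point has $|t^k_2-t^*_2|\le w$. This has probability at most $CK\eta^2$.
- Some cluster has more than $\ell$ points. This has probability at most $K\binom K\ell(C\ell\eta^2)^\ell\le K(C/\log^2K)^\ell$.

Suppose that neither occurs.

*The competitor.* Put $\varepsilon=c_2\eta/\ell$ with $c_2$ small. For each $k$, the values $h\in[0,\eta]$ with $|\tau_1(p^k-he_2)-t^*_1|<\varepsilon$ form an interval of length at most $C\varepsilon$. For each cluster, we can therefore choose $h\in[0,\eta]$ outside the intervals of all its points.

Let $a$ equal this $h$ within distance $C_1\eta$ of the interval spanned by the cluster. Let it fall linearly to zero over a further distance $\eta/c_1$. These trapezoids have disjoint supports, which exclude $t_2^*$. Set $a=0$ elsewhere.

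For near $k$, we have $\tau_{F'}(p^k)=\tau(p^k-he_2)$, whose first coordinate is at least $\varepsilon$ from $t^*_1$. For the other $k$, that distance is at least $\eta$. Also $\tau_{F'}(p^*)=t^*$.

Apply (9) to $f'$ with $u(s)=(\varepsilon-|s-t^*_1|)_+$. The resulting model reproduces (1), and has $q'(p^*)=1/2+c\varepsilon$.

**(iii)** Let $\varepsilon=c\min_k|p^k-p^*|$, with $c\le1/3$ small. Suppose $V$ is uniform on a cube centered at the threshold vector. The resulting shares $\bar p$ depend on neither the center nor the size of the cube. By Lemma 1, we can choose $t^\circ$ with
$$(1-\varepsilon)P(t^\circ)+\varepsilon\bar p=p^* .$$

Let $F'$ put weight $1-\varepsilon$ on $F$, and weight $\varepsilon$ on the uniform distribution on $Q=t^\circ+[-r,r]^n$. For small $r$, every $t\in Q$ has $|P'(t)-p^*|\le2\varepsilon$. By Lemma 1, there are thresholds that reproduce each $p^k$ under $F'$. They must lie outside $Q$.

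Keep $m'_d=1/2$, except that on $Q$ we set
$$m'_0(v)=\frac12+\frac{\varepsilon}{2(2r)^nf'(v)}\prod_j\operatorname{sign}(v_j-t^\circ_j)\in[0,1].$$
This adds $\frac\varepsilon2(2r)^{-n}\prod_j(r-|t_j-t^\circ_j|)_+$ to $E'_0(t)$. The addition vanishes outside $Q$, so the model is a competitor. It has $q'(p^*)=1/2+2^{-n-1}\varepsilon$. ∎

### A.9 Proof of Proposition 6

There are $2(n+1)K$ moments, each a mean of $N/K$ variables in $[0,1]$. By Hoeffding's inequality, all are within $a_N$ of their true values with probability at least $1-\alpha$. This gives coverage.

On that event, any model used in the interval has moments within $2a_N$ of the truth. By Lemma 1, it satisfies $\max_k|q'(p^k)-q(p^k)|\le Ca_N$. Lemmas 2(i) and 3 then give
$$\int|q'-q|\,d\nu\le C\big(a_N+(\log K)^{n+2}/K\big).\qquad∎$$
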